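\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\title{The Universality of Vietoris--Rips Complexes\\ and Metric Thickenings of a Round Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A central problem in applied topology is to determine the homotopy types of the Vietoris--Rips complexes of round spheres at all scales. We prove that a single sphere already produces every finite stable homotopy type: after suspension, each finite CW complex is a homotopy retract of the Vietoris--Rips complex of the round $15$-sphere, throughout an open interval of scales. The same holds for the metric thickening, for all sufficiently dense samples, and for the $p$-Vietoris--Rips thickenings with $p$ sufficiently large. In particular, every finitely generated abelian group is a direct summand of a homology group of some Vietoris--Rips complex of this sphere.
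\end{abstract}

\tableofcontents

\section{Introduction}

The Vietoris--Rips complex $\VR(X;r)$ records the finite subsets of a metric space $X$ that have diameter less than $r$. When $X$ is a dense sample of a manifold, the persistent homology of these complexes approximates that of the manifold~\cite{CDO}, and at small scales the complex of a closed manifold has the homotopy type of the manifold~\cite{Ha}. Round spheres are the test case for larger scales; see the survey~\cite{ABV}.

For the circle the answer is simple: the complexes and their metric thickenings are the odd spheres $\Sp^1,\Sp^3,\Sp^5,\dots$~\cite{AA,Moy}. For $\Sp^n$, the homotopy type first changes at the diameter of the inscribed regular simplex~\cite{LMO}, where the closed metric thickening becomes $\Sp^n*\SO(n+1)/A_{n+2}$~\cite{AAF}; see~\cite{Ka91} for $n=2$, and~\cite{LMW} for the coindex just beyond this scale. Covering numbers bound the connectivity at all scales and force infinitely many further changes~\cite{ABV}.

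Two strategies have been proposed for going further. One is to relax the diameter. Adams, M\'emoli, Moy, and Wang~\cite{AMMW} introduced the $p$-Vietoris--Rips thickenings, showed that Euclidean spheres have only two homotopy types when $p=2$, and asked for the homotopy types when $p\ne2$. The other is Morse theory for the diameter, begun by Katz~\cite{Ka89,Ka91}; see also~\cite{Za}. The work closest to ours is that of M\'emoli and Wang~\cite{MW}. They prove that below scale $\pi$ the homotopy type of $\VR(\Sp^n;r)$ can change only at diameters of configurations carrying an equilibrium stress, and that the barcode is finite in each degree. They also construct many such configurations, extending the stacks of Lov\'asz~\cite{Lo83}. These results locate the changes but do not say what is attached.

We show that, stably, anything can be attached. Every finite CW complex is a stable retract of $\VR(\Sp^{15};r)$ for all $r$ in some open interval (Theorem~\ref{thm:main} and Corollary~\ref{cor:models}). A description of these spaces at all scales would therefore have to contain every finite stable homotopy type. This is a universality theorem in the spirit of Mn\"ev~\cite{Mn}. It is easy to realize a given complex by designing a metric space for it. Here the metric space is fixed and homogeneous, and only the scale may be chosen.

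The proof has two parts. We encode an arbitrary graph in the gaps of a stressed configuration on $\Sp^{12}$, made of six regular polygons and many points on a flat $6$-torus. We then join this configuration with a very fine polygon, which uses three more dimensions and makes the local contribution of the configuration split off.

\paragraph*{Organization.}
Section~\ref{sec:back} fixes notation. Section~\ref{sec:univ} states the theorem, reduces it to its two parts, and gives consequences. The splitting is proved in Section~\ref{sec:split} and the configuration is built in Section~\ref{sec:conf}. Section~\ref{sec:concl} lists open questions.

\section{Background}\label{sec:back}

\paragraph{Metric thickenings.}
Spheres carry the geodesic metric of diameter $\pi$. Following~\cite{AMMW}, $\VR_p(X;r)$ is the space of Radon probability measures $\mu$ with $\diam_p\mu<r$, in the weak topology. Here $\diam_p\mu$ is the $L^p(\mu\otimes\mu)$ norm of the distance, so $\diam_\infty\mu$ is the diameter of the support.

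\paragraph{Stable retracts.}
A stable map from a finite complex is a map defined after suspending source and target enough times. A finite complex $K$ is a \emph{stable retract} of $X$ if there are maps $\Sigma^bK\to\Sigma^aX\to\Sigma^bK$, for some $a$ and $b$, whose composite is homotopic to the identity.

\paragraph{Independence complexes.}
The simplices of $\Ind(G)$ are the independent sets of the graph $G$. By barycentric subdivision, every finite complex is homotopy equivalent to some $\Ind(G)$. We view $\Sigma\Ind(G)$ as the one-point compactification of the cone of vectors $t=(t_a)_{a\in G}\geq0$ with independent support, and write $|t|=\sum t_a$. In this model, disjoint unions of graphs correspond to smash products.

\paragraph{Configurations and stresses.}
A finite set $\sigma\subset\Sp^n$ has \emph{depth} $c\in(0,1)$ if the least inner product of two of its points is $-c$. The pairs attaining $-c$ are \emph{contacts}, written $v\sim w$. Put
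\[\sigma^\circ=\{Y\in\R^{n+1}:\ip Yv\ge-c\text{ for all }v\in\sigma\}.\]
A \emph{stress} is a real weighting $\omega$ of the contacts such that $\sum_{w\sim v}\omega_{vw}w=-\Lambda_vv$ for every $v$ and some scalars $\Lambda_v$; compare~\cite{BBK,MW}. Necessarily $\Lambda_v=c\sum_w\omega_{vw}$, and summing over $v$ gives $\sum\Lambda_vv=0$. As in Connelly's rigidity theory~\cite{Co}, a stress has a quadratic form on functions $g\colon\sigma\to\R$,
\[\Omega(g)=\sum_v\Lambda_vg_v^2+2\sum_{\{v\sim w\}}\omega_{vw}g_vg_w,\]
whose kernel contains the linear functions.

For $y\in(\Sp^n)^\sigma$ let $E(y)=(\ip{y_v}{y_w}+c)_{v\sim w}$. The stresses form the annihilator of the image of $dE_\sigma$. The elements of $\ker dE_\sigma$ are \emph{flexes}. If there is a stress with all weights positive, then every tangent vector $u$ with $dE_\sigma(u)\ge0$ is a flex.

\begin{defn}\label{def:real}
The configuration $\sigma$ \emph{cages} a finite graph $G$ if:
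\begin{enumerate}
\item[(i)] it has a positive stress, and each $v\in\sigma$ together with its contacts spans $\R^{n+1}$;
\item[(ii)] $\sigma^\circ\cap\Sp^n$ is the disjoint union of $\sigma$ and compact sets $H_a$, $a\in G$, called \emph{holes}, and $\ip Y{Y'}<-c$ whenever $Y\in H_a$, $Y'\in H_b$, and $ab$ is an edge.
\end{enumerate}
It \emph{realizes} $G$ if in addition:
\begin{enumerate}
\item[(iii)] there are points $p_a\in H_a$ with $\ip{p_a}v>-c$ for all $v\in\sigma$, and $\ip{p_a}{p_b}>-c$ whenever $ab$ is not an edge;
\item[(iv)] the stress is unique up to scale, and for the positive stress, $\Omega$ is positive semidefinite with only the linear functions in its kernel.
\end{enumerate}
\end{defn}

\section{Universality}\label{sec:univ}

\subsection{Statement of the universality theorem}

Let $r_*=\arccos\bigl(-\frac{\sqrt6+1}{5\sqrt6+1}\bigr)$, which is about $105.1^\circ$.

\begin{thm}\label{thm:main}
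Let $K$ be a nonempty finite CW complex. Every neighborhood of $r_*$ contains an interval $(r_0,r_1]$ with the following property. There is a stable map $\VR_\infty(\Sp^{15};r_1)\to\Sigma^bK$, for some $b$, whose restriction to $\VR_\infty(\Sp^{15};r)$ has a stable right inverse for every $r\in(r_0,r_1]$.
\end{thm}

Say that $\sigma\subset\Sp^n$ \emph{encodes} $K$ if it realizes a graph $G=K_2\sqcup\Gamma\sqcup\dots\sqcup\Gamma$, where $K_2$ is an edge and $\Ind(\Gamma)\simeq\Sigma^a(K\vee\Sp^0)$ for some $a$, and if the symmetry group of $\sigma$ lies in $\SO(n+1)$ and acts on the holes by automorphisms of $G$ that permute the copies of $\Gamma$ freely. Theorem~\ref{thm:main} is the combination of the next two theorems.

\begin{thm}\label{thm:split}
If a configuration of depth $c$ in $\Sp^n$ encodes $K$, then the conclusion of Theorem~\ref{thm:main} holds for $\Sp^{n+3}$, with $\arccos(-c/(1+2c))$ in place of $r_*$.
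\end{thm}

\begin{thm}\label{thm:conf}
Every nonempty finite CW complex is encoded by configurations in $\Sp^{12}$ with depth arbitrarily close to $\frac{\sqrt6+1}{3\sqrt6-1}$.
\end{thm}

\subsection{Consequences of universality}

\begin{cor}\label{cor:models}
Let $r_0<r<r_1$. Then $K$ is a stable retract of $\VR(\Sp^{15};r)$, of $\VR(Y;r)$ for every sufficiently dense $Y\subset\Sp^{15}$, and of $\VR_p(\Sp^{15};r)$ for every sufficiently large $p$.
\end{cor}

\begin{proof}
It suffices to factor an inclusion $\VR_\infty(\Sp^{15};r')\to\VR_\infty(\Sp^{15};r_1)$ with $r'>r_0$ through the given space, up to homotopy. Choose $\delta$ with $r_0<r-2\delta$ and $r+2\delta<r_1$. For a finite $\delta$-net $U$, a partition of unity gives a continuous map $\Phi_U$ to measures on $U$ that moves mass by at most $\delta$, and so raises every $\diam_p$ by at most $2\delta$~\cite[Sections 4 and 5.4]{AMMW}. If $U\subset Y$, then
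\[\VR_\infty(\Sp^{15};r-2\delta)\xrightarrow{\Phi_U}\VR(U;r)\subset\VR(Y;r)\to\VR_\infty(\Sp^{15};r_1)\]
is linearly homotopic to the inclusion.

For $\mu\in\VR_p(\Sp^{15};r)$, replace each mass $m$ of $\Phi_U\mu$ by $(m-1/(2|U|))_+$ and renormalize. The resulting support has diameter at most $(2|U|)^{2/p}(r+2\delta)$, which is less than $r_1$ for large $p$. On the subspace $\VR_\infty(\Sp^{15};r)$ this map is again linearly homotopic to the inclusion.
\end{proof}

Taking for $K$ a Moore space, or a skeleton of an Eilenberg--MacLane space, gives the following.

\begin{cor}
Every finitely generated abelian group is a direct summand of $H_k(\VR(\Sp^{15};r);\Z)$ for some $k$ and all $r$ in an open interval. At every prime, each nonzero element of the Steenrod algebra acts nontrivially on the cohomology of some $\VR(\Sp^{15};r)$.
\end{cor}

The shift in degree cannot be bounded independently of $K$, because the barcode in each degree is finite~\cite{MW}.

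\section{From critical configurations to retracts}\label{sec:split}

In this section we prove Theorem~\ref{thm:split}. Let $\sigma\subset\Sp^n$ encode $K$, with graph $G$. Let $F$ be a complement to the infinitesimal rotations in its space of flexes.

\subsection{Joining with a polygon}

We use orthogonal sums of representations with a handle, as in~\cite{Lo79}. Let $\Pi\subset\Sp^1$ be the $m$-th roots of unity, with $m$ odd. This configuration has depth $\cos(\pi/m)$ and satisfies (i). Its flexes are rotations, and $\Pi^\circ$ is its convex hull. Put
\[\kappa_1=1+1/c,\quad\kappa_2=1+\sec(\pi/m),\quad\kappa=\kappa_1+\kappa_2,\quad r_0=\arccos\bigl(-1/(\kappa-1)\bigr).\]
Then $r_0\to\arccos(-c/(1+2c))$ as $m\to\infty$.

Fix $e$ in the first summand of $\R^2\oplus\R^{n+1}\oplus\R^2$ with $|e|^2=\kappa$. The set $\Sp=\{X:|X|=1,\ \ip Xe=1\}$ is a round $(n+3)$-sphere, which we give its angular metric. Two of its points are at distance at most $r_0$ exactly when $\ip X{X'}\ge0$. For $0\le d\le\kappa_2-2$, write $e=e_1+e_2$ as an orthogonal sum in the first summand, continuously in $d$, with $|e_1|^2=\kappa_1+d$ and $|e_2|^2=\kappa_2-d$. Set
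\[j_i^d(x)=|e_i|^{-2}e_i+\sqrt{1-|e_i|^{-2}}\;x,\]
where $x$ is in the second summand for $i=1$ and in the third for $i=2$. These maps send $\Sp^n$ and $\Sp^1$ to mutually orthogonal subsets of $\Sp$, and
\begin{equation}\label{eq:j}
\ip{j_i^dx}{j_i^dx'}\ge0\iff\ip x{x'}\ge-1/(|e_i|^2-1).
\end{equation}
Write $j_i=j_i^0$ and $\hat\sigma=j_1\sigma\cup j_2\Pi$. This configuration has diameter $r_0$.

\begin{lem}\label{lem:join}
The configuration $\hat\sigma$ cages $G$, with holes containing $j_1H_a$. Its space of flexes is $\mathfrak{so}(n+4)\oplus F$.
\end{lem}

\begin{proof}
Let $R_1,R_2$ be the spans of $j_1\sigma,j_2\Pi$. Scale the stress of $\sigma$ so that $\sum\Lambda_v=\kappa_1$. Then
\[\textstyle\sum_v\Lambda_vj_1v=e_1,\qquad\sum_w\omega_{vw}j_1w=\Lambda_v(e_1-j_1v).\]
Do the same for $\Pi$, and give the contact between $v\in\sigma$ and $v'\in\Pi$ the weight $\Lambda_v\Lambda_{v'}$. The resultant at each $X\in\hat\sigma$ is then a multiple of $e-X$, which is normal to $\Sp$. So this is a positive stress. The spanning condition is inherited.

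Suppose $X\in\Sp$ pairs nonnegatively with $\hat\sigma$. Then $X=\lambda_1j_1Y_1+\lambda_2j_2Y_2$, where $\lambda_i\ge0$, $\lambda_1+\lambda_2=1$, and $Y_1,Y_2$ lie in the bounded sets $\sigma^\circ,\Pi^\circ$. If $\lambda_1=0$ then $X\in j_2\Pi$. Otherwise $|Y_2|\le1$ gives $\lambda_1|j_1Y_1|^2\ge1+\lambda_2$. So $\lambda_1$ is bounded below, and $|Y_1|\ge1$, with equality only if $\lambda_2=0$. The unit vector $Y_1/|Y_1|$ lies in $\sigma^\circ$. If it lies in $\sigma$, its contacts force $|Y_1|=1$, and $X\in j_1\sigma$. If it lies in $H_a$, assign $X$ to the hole $a$. Property (ii) follows from~\eqref{eq:j}.

Let $u$ be a flex. The equations $\ip{u_X}{X'}=-\ip X{u_{X'}}$, for $X\in j_1\sigma$ and $X'\in j_2\Pi$, show that both sides extend to a bilinear form on $R_1\times R_2$. Hence there is a skew map $A$ such that $u'_X=u_X-AX$ lies in $R_i$ whenever $X$ does. Adding skew maps of $R_1$ and $R_2$, we may assume $Ae=\alpha_1e_1+\alpha_2e_2$. Then $\ip{u'_X}{e_i}=\alpha_i$ for $X\in R_i$. Summing the contact equations within $R_i$ against the stress gives $\kappa_i\alpha_i=0$. Thus $Ae=0$, and $u'$ is a pair of flexes of $\sigma$ and $\Pi$. The sum is direct, since a rotation that fixes $j_2\Pi$ pointwise is a rotation of $\R^{n+1}$.
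\end{proof}

\subsection{A map out of the thickening}

Choose small balls $U_v$ around the points of $\hat\sigma$ and small neighborhoods $U_a$ of the holes, with disjoint closures. For $\delta,\eta>0$, let $O\subset\VR_\infty(\Sp;r_0+\eta)$ be the open set of measures that charge the open $\delta$-ball around every $v\in\hat\sigma$. Fix $\delta$ small. By (ii) and compactness, if $\eta$ is small then all $\mu\in O$ are supported in one compact subset of $\bigcup U_v\cup\bigcup U_a$, and $t(\mu)=(\mu(U_a))_a$ has independent support.

Let $u_v$ be the projection to $T_v\Sp$ of the mean of $x-v$ under $\mu$ conditioned on $U_v$. Let $P$ be a linear projection of $\bigoplus T_v\Sp$ onto the flexes. Define
\[A(\mu)=\Bigl(Pu,\ \Bigl(\frac{\mu(U_v)}{1-|t(\mu)|}-\frac1{|\hat\sigma|}\Bigr)_v\Bigr)\in W,\]
where $W$ is the sum of the flex space and the space of vectors in $\R^{\hat\sigma}$ with sum zero. Both $A$ and $t$ are continuous on $O$.

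\begin{lem}\label{lem:collapse}
For small $\beta$ and $\eta$, the set $O_\beta=\{\mu\in O:|A(\mu)|\le\beta,\ |t(\mu)|\le\frac12\}$ is closed in $\VR_\infty(\Sp;r_0+\eta)$. For $\mu\in O_\beta$, the part of the support in $U_v$ is within $O(\beta+\eta)$ of $v$.
\end{lem}

\begin{proof}
Normalize $\Sp$ to be the unit sphere. Let $D$ be the largest distance from any $v$ to a support point in $U_v$. For a contact $v\sim w$ and support points $x\in U_v$, $x'\in U_w$,
\[\ip{x-v}w+\ip v{x'-w}\ge-\eta-D^2.\]
Averaging over $x$ and $x'$ gives $dE(u)\ge-\eta-O(D^2)$. No nonzero $u$ has both $dE(u)\ge0$ and $Pu=0$, so $|u|=O(\beta+\eta+D^2)$. Averaging over $x'$ alone now gives $\ip{x-v}w\ge-O(\beta+\eta+D^2)$. By (i), the projections of the contacts of $v$ positively span $T_v\Sp$. Hence $D=O(\beta+\eta+D^2)$, with constants depending only on $\hat\sigma$. As the $U_v$ are small, $D=O(\beta+\eta)$.

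So the closed $\delta/2$-ball around each $v$ has mass bounded below on $O_\beta$. This passes to weak limits, which therefore lie in $O$, and hence in $O_\beta$.
\end{proof}

Sending the complement of $O_\beta$ to the base point, the pair $(A,t)$ defines a continuous map
\[\Psi\colon\VR_\infty(\Sp;r_0+\eta)\to\Sp^{\dim W}\wedge\Sigma\Ind(G).\]

\subsection{A map into the thickening}

\paragraph{Deforming $\sigma$.}
The stress $\omega$ is unique, so $dE_\sigma$ has image $\omega^\perp$. The implicit function theorem gives configurations $y(\xi,b)$, for small $\xi\in F$ and $b\in\omega^\perp$, such that $y(0,0)=\sigma$, the derivative $\partial_\xi y(0,0)$ is the inclusion of $F$, and
\[E(y(\xi,b))=b+\ell(\xi,b)\,\one\]
for a scalar $\ell$. Now $2\ell\sum\omega_{vw}$ is the sum of $\Omega$ over the coordinates of $y$, so $\ell\ge0$. If $\ell=0$ and $b=0$, then (iv) gives $y=T\sigma$ for a linear map $T$. In that case $(T^{\mathsf T}T-1)v$ is orthogonal to $v$ and its contacts, so $T$ is orthogonal by (i), and thus $\xi=0$.

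Let $D_F$ be a small disk in $F$, let $\Delta$ be the simplex on $\sigma\sqcup\{*\}$, and put
\[C=D_F\times\Delta\times\{t:|t|\le2\},\]
where $t$ lies in the cone on $\Ind(G)$. Let $\partial C$ be the set of $(\xi,s,t)$ with $\xi\in\partial D_F$, $s\in\partial\Delta$, or $|t|=2$. With $\vartheta=1/(2|\sigma|+2)$, let $w\in\Delta$ be the normalization of $((s_v-\vartheta)_+)_v$. For $v\in\sigma$ let $\pi_v=(\vartheta-s_v)_+$, and choose a very small $b^v\in\omega^\perp$ that is positive on all contacts not containing $v$. Put $y=y(\xi,\sum\pi_vb^v)$ and $\bar t=t/\max(1,|t|)$. The \emph{atoms} of $(\xi,s,t)$ are the points $y_v$ with $(1-|\bar t|)w_v>0$ and the points $p_a$ with $t_a>0$.

Since $w_v>0$ implies $\pi_v=0$, any two atoms have inner product at least $-c$. Equality occurs only on $C_0=\{\xi=0,\ \pi=0,\ |t|\le1\}$, and only for contacts of $\sigma$. Away from any neighborhood of $C_0$ there is a uniform gap. Choose a continuous $\chi\colon C\to[0,1]$ that vanishes near $C_0$ and equals $1$ wherever $\xi\in\partial D_F$, $|t|=2$, or $s_v=0$ for some $v\in\sigma$. None of this depends on $m$. Take $m>|\sigma|+|G|+2$ so large that, for $d=(\kappa_2-2)\chi$, the images of the atoms under $j_1^d$ still pair nonnegatively.

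\paragraph{Measures on the circle.}
We use trigonometric polynomials, whose relation to thickenings of the circle appears in~\cite{ABF}. Let $V$ be the space of real trigonometric polynomials with odd frequencies at most $m$. Let $S(V)\subset D(V)$ be its unit sphere and disk in the supremum norm. For $f\in S(V)$, the Bernstein--Szeg\H o inequality $f'^2+m^2f^2\le m^2$~\cite[Section 5.1]{BE} says that $\arccos f$ is $m$-Lipschitz. Since $f(\theta+\pi)=-f(\theta)$, this has two consequences:
\begin{itemize}
\item the set $\{f\ge1-\varepsilon\}$ has diameter at most $\pi-\pi/m+o(1)$ as $\varepsilon\to0$, uniformly in $f$;
\item if $f=1$ on $\Pi$, then $f=\cos m\theta$.
\end{itemize}
Let $\nu(f)$ be the probability measure with density proportional to $(f-1+\varepsilon)_+$. Extend $\nu$ to $D(V)$, linearly on rays, with $\nu(0)$ uniform.

\paragraph{The family.}
On $(S(V)\times C)\cup(D(V)\times\partial C)$ consider the measures
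\begin{equation}\label{eq:cycle}
(1-|\bar t|)\Bigl(\sum_{v\in\sigma}w_v\delta_{j_1^dy_v}+w_*\,(j_2^d)_\sharp\nu(f)\Bigr)+\sum_a\bar t_a\delta_{j_1^dp_a}.
\end{equation}
At each point of $\partial C$, either $w_*=0$, or $|e_2|^2=2$ and~\eqref{eq:j} holds for all pairs on the circle. So, given $r>r_0$, all these measures have diameter less than $r$ once $\varepsilon$ is small.

The family is equivariant for the group $\SO(2)$ that rotates the third summand. Let $\mathbf S\subset\mathbf D$ be the sphere and disk bundles of $\SO(n+4)\times_{\SO(2)}V$ over $B=\SO(n+4)/\SO(2)$. Rotating~\eqref{eq:cycle} gives a map
\[\Theta\colon Z=(\mathbf S\times C)\cup(\mathbf D\times\partial C)\to\VR_\infty(\Sp;r).\]

\begin{lem}\label{lem:degree}
For small $\beta,\eta$ and then small $\varepsilon$, the map $\Psi\Theta$ factors through $Z/(\mathbf D\times\partial C)=\mathbf S_+\wedge C/\partial C$. Up to homotopy, it collapses onto one disk in $\mathbf S\times D_F\times\Delta$ for each symmetry $\gamma$ of $\sigma$. Over that disk it is the smash product of a map of degree $\pm1$ with the action of $\gamma$ on $\Sigma\Ind(G)$.
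\end{lem}

\begin{proof}
Let $\beta,\eta,\varepsilon\to0$, and take a limit $(g,f,\xi,s,t)$ of parameters mapped into $O_\beta$, with $g\in\SO(n+4)$. By Lemma~\ref{lem:collapse}, a weak limit of the measures~\eqref{eq:cycle} charges every point of $g^{-1}\hat\sigma$. By the choice of $m$, three points of $g^{-1}j_2\Pi$ lie on the circle $j_2^d\Sp^1$, so this circle equals $g^{-1}j_2\Sp^1$. Comparing radii gives $d=0$, and therefore $g=(\gamma,\gamma')\in\mathrm O(n+1)\times\mathrm O(2)$.

The atoms contain $\gamma^{-1}\sigma$, with all its contacts. Hence $(\xi,s,t)\in C_0$ and $\gamma\sigma=\sigma$. By hypothesis $\det\gamma=1$, so we may choose the representative with $\gamma'=1$. All entries of $w$ are positive, so $(\xi,s,t)\notin\partial C$ and $f\in S(V)$. Finally $f=1$ on $\Pi$, so $f=\cos m\theta$.

It thus suffices to study $\Psi\Theta$ near these points, where $\chi=0$ and $\pi=0$. As coordinates on $\mathbf S$ use $g$ near $\gamma$ and $f$ proportional to $\cos m\theta+\varepsilon f_1$, where $f_1$ has odd frequencies less than $m$. Restriction to $\Pi$ identifies such $f_1$ with the functions on $\Pi$ of sum zero. On $\Theta^{-1}O_\beta$ all $m$ peaks of $f$ exceed $1-\varepsilon$, so $f_1$ stays bounded. As $\varepsilon\to0$, the measure $\nu(f)$ converges, uniformly for bounded $f_1$, to the measure on $\Pi$ with masses proportional to
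\[\bigl(1+f_1(x)-\max\nolimits_\Pi f_1\bigr)_+^{3/2}.\]
This formula maps the $f_1$ of oscillation less than $1$ on $\Pi$ homeomorphically onto the open simplex, and all other $f_1$ to its boundary. By Lemma~\ref{lem:join}, the limiting map $(g,\xi)\mapsto Pu$ is a local diffeomorphism. Also $s\mapsto w$ is a homeomorphism over the open simplex.

So $A\Theta$, which is independent of $t$, converges uniformly to a map that is a homeomorphism over a neighborhood of $0\in W$. The hole coordinate is exactly $\gamma t$. For fixed small $\beta$ and small $\varepsilon$, the straight-line homotopy to the limit proves the claim.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:split}}

We use Atiyah's theorem that the group $J(B)$ of stable fiber homotopy classes of vector bundles over a finite complex is finite~\cite{At}. Write $m=2k-1$. The bundle with fiber $V$ is $\mathcal L\oplus\mathcal L^3\oplus\dots\oplus\mathcal L^{2k-1}$ for a fixed complex line bundle $\mathcal L$. In terms of the nilpotent element $x=\mathcal L-1\in K(B)$, its reduced class is
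\[\sum_{l\ge1}\Bigl(\sum_{i=1}^k\binom{2i-1}l\Bigr)x^l.\]
Each coefficient is a rational polynomial in $k$ vanishing at $0$. So the class is zero in $J(B)$ when $k$ is sufficiently divisible, and we choose $m$ accordingly. Then the Thom space $\mathbf D/\mathbf S$ is stably a suspension of $B_+$. The manifold $B$ is stably parallelizable, because $TB\oplus\mathfrak{so}(2)$ is trivial. By the Pontryagin--Thom construction, the top homology class of $\mathbf D/\mathbf S$ is therefore represented by a stable map from a sphere. Its boundary is a stable map
\[\iota\colon\Sp^{\dim\mathbf S}\to\mathbf S_+\]
that represents the fundamental class and becomes null in $\mathbf D_+$.

The connecting map $\mathbf S_+\wedge C/\partial C\to\mathbf D_+\wedge\Sigma(\partial C_+)$ of the pair $(Z,\mathbf D\times\partial C)$ is the smash product of the inclusion $\mathbf S_+\to\mathbf D_+$ with the connecting map of $(C,\partial C)$. It kills $\iota\wedge\mathrm{id}$, which consequently lifts stably to $Z_+$. By Lemma~\ref{lem:degree}, the composite of this lift with $\Psi\Theta$ is the stable self-map $\sum_\gamma\pm\gamma$ of a suspension of
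\[\Sigma\Ind(G)\simeq\Sp^1\wedge(\Sigma^{a+1}K\vee\Sp^{a+1})\wedge\dots\wedge(\Sigma^{a+1}K\vee\Sp^{a+1}).\]
Consider the wedge summand that uses $K$ in the first copy of $\Gamma$ and the sphere in all the others. It is a suspension of $K$. Every $\gamma\ne1$ moves the first copy, so including this summand, applying $\gamma$, and projecting back gives the null map. Only $\pm\mathrm{id}$ remains. Thus $\Psi$ followed by the projection has a stable right inverse at every scale $r\in(r_0,r_0+\eta]$. Only $\varepsilon$, and not $\Psi$, depends on $r$. \qed

\section{Critical configurations on the $12$-sphere}\label{sec:conf}

In this section we prove Theorem~\ref{thm:conf}. Notation introduced in Section~\ref{sec:split} is no longer in force.

\subsection{Graphs in the diamond lattice}

Let $\cQ,\cP\subset\Z^4$ be the vectors with coordinate sum $0$ and $1$. The diamond lattice is the graph on $\cQ\cup\cP$ that joins each $q\in\cQ$ to the four points $q+e_i$.

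\begin{lem}\label{lem:graph}
There is a finite induced subgraph $\Gamma$ of the diamond lattice such that $\Ind(\Gamma)\simeq\Sigma^a(K\vee\Sp^0)$, the sets $\Gamma\cap\cP$ and $\Gamma\cap\cQ$ have different sizes, and each of them meets every unit cube of $\Z^4$ in a set of affine dimension at most $2$.
\end{lem}

\begin{proof}
We use standard moves; compare~\cite{Ad,Cs}. Suppose that deleting two nonadjacent vertices $x,y$ and their neighbors leaves an isolated vertex. Then adding the edge $xy$ preserves the homotopy type of $\Ind$, since the link of $\{x,y\}$ is a cone.

Replace a vertex $v$ by a path $v,v_1,v_2,v'$, and transfer some of its neighbors to $v'$. This suspends $\Ind$. Indeed, for each transferred neighbor $x$ we may add $vx$, which isolates $v_2$, and then delete $v'x$, which isolates $v_1$. We may then delete $vv_1$, which isolates $v'$. What remains is the original graph and a disjoint three-vertex path, whose independence complex is homotopy equivalent to $\Sp^0$. A special case of this move subdivides an edge three times.

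So some graph of maximum degree at most $3$ represents a suspension of $K\vee\Sp^0$, and so does any subdivision of it whose edges become paths of length $1\bmod3$. Draw this graph along the grid $\Z^3$, with planar junctions. Dilate the drawing so that it is an induced subgraph and meets each unit cube in a coplanar set.

Forgetting the last coordinate identifies both $\cQ$ and $\cP$ with $\Z^3$, and $q(z)$ is then adjacent to $p(z)$ and the three points $p(z+e_i)$. For each drawn edge from $z$ to $z+e_i$, put $q(z)$ and $p(z+e_i)$ in $\Gamma$. The induced graph is a subdivision of the drawing and satisfies the condition on cubes. Insert a rectangular detour into a long straight part of each path. Increasing its height by one adds $4$ to the length in $\Gamma$, so all lengths can be made $1\bmod3$. If necessary, add a distant three-vertex path to make the two sizes differ.
\end{proof}

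\subsection{A schedule}

Let $M$ be a large power of $5$, and let $(M_1,\dots,M_5)=(M,3M,7M,11M,13M)$. A \emph{site} is an element $x\in\prod\Z/M_j$. Two sites are \emph{adjacent} if they differ by $\pm1$ in every coordinate. A \emph{column} is an orbit of translation by $\one$. Columns are indexed by $y\in(\Z/M)^4$, where $y_j=(x_j-x_5)/2$. A site in column $y$ has a \emph{forward} neighbor (with $x_5$ increased) in each column $y-\one_S$, and a \emph{backward} neighbor in each column $y+\one_S$, for $S\subset\{1,2,3,4\}$.

A \emph{track} is a column with $\sum y_j\equiv0\pmod5$, or equivalently $\sum x_j\equiv0\pmod 5$. There are $N=M^4/5$ tracks. Distinct tracks contain no adjacent sites, and every site has both a forward and a backward neighbor on a track. Label the track $q$ by $q\in\cQ$, and the track $p+\one$ by $p\in\cP$.

Give each track a \emph{phase} $\varphi\in\frac1N\Z/5\Z$, with the $N$ phases distinct modulo $1$, as follows. The tracks labeled by vertices of $\Gamma$ or by their neighbors are \emph{special}. Their phases are chosen within $0.001$ of
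\[0.70\ \ (p\in\Gamma),\qquad0.72\ \ (q\notin\Gamma),\qquad0.74\ \ (p\notin\Gamma),\qquad0.76\ \ (q\in\Gamma).\]
The other tracks receive the remaining fractional parts in any order, with integer parts chosen so that $\varphi(y)$ is within $\frac12$ of $\frac7{25}\sum y_j\in\R/5\Z$.

A site $x$ on the track $y$ is \emph{occupied} at the times $T\in2x_5+\varphi(y)+5\Z$. A time $T$ is \emph{free} at a site $x$ if it differs by at least $2$ from every time at which an adjacent site is occupied. Call $T-2x_5\in\R/5\Z$ the \emph{reduced time}.

\begin{lem}\label{lem:free}
The free reduced times in the column $y$ are:
\begin{itemize}
\item $\varphi(y)$ alone, if $y$ is a track;
\item $[0.70,0.72]$ if $y=p$ with $p\in\Gamma\cap\cP$, and $[0.74,0.76]$ if $y=q+\one$ with $q\in\Gamma\cap\cQ$, with endpoints correct to $0.001$;
\item none otherwise.
\end{itemize}
If the bound $2$ is lowered by at most $0.001$, the nonempty sets grow by that amount at each end, and the empty ones remain empty.
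\end{lem}

\begin{proof}
A forward track $a$ permits the reduced times $[\varphi(a)-1,\varphi(a)]$, and a backward track $b$ permits $[\varphi(b),\varphi(b)+1]$. This settles the first case. The column $p$ has the backward track labeled $p$, and its forward tracks are labeled by the four neighbors of $p$. Likewise $q+\one$ has the forward track $q$, and its backward tracks are labeled by the four neighbors of $q$. By Lemma~\ref{lem:graph}, four such neighbors never all lie in $\Gamma$. This settles the second case.

In the remaining case it suffices to find $a,b$ with $\varphi(b)-\varphi(a)\in[0.01,2.99]$. If the forward tracks have $\sum y_j\not\equiv0\pmod M$, any pair gives a difference in $[0.4,2.7]$. Otherwise the forward labels lie in $\cQ$ and the backward labels in $\cP$. Each of these two sets of labels has affine dimension $3$ and lies in a unit cube, unless it is the single label $p$ or $q$ described above. So we can choose both $a$ and $b$ outside $\Gamma$. Then $\varphi(a)\in[-0.5,0.721]$ and $\varphi(b)\in[0.739,1.9]$.
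\end{proof}

\subsection{The configuration}

Let $L$ be a prime that is sufficiently large in terms of $M$. From now on, $o(1)$ refers to $M\to\infty$ with $L$ so chosen. Put
\[M_0=5NL,\quad\varepsilon_j=\pi/M_j,\quad h=\varepsilon_0,\quad\zeta_j=-e^{i\varepsilon_j}.\]
Put also $\alpha_0=2Nh$ and $\beta_0=h/2$, and $\alpha_j=\beta_j=\varepsilon_j$ for $j\ge1$. We need positive numbers satisfying, for $0\le j\le5$,
\begin{gather*}
t_j^2+\rho_j^2=1,\qquad t_j^2-\rho_j^2\cos\varepsilon_j=-c,\qquad ut_j+\rho_j\tau_j\cos\beta_j=c,\\
u^2+\textstyle\sum\tau_j^2=1,\qquad u^2-\sum\tau_j^2\cos\alpha_j=-c.
\end{gather*}
When all cosines are replaced by $1$, elimination leaves the equation $\sqrt6\,(3c-1)=1+c$, and we get the nondegenerate solution
\[c=\tfrac{\sqrt6+1}{3\sqrt6-1}=0.543\ldots,\quad t_j=u=\sqrt{\tfrac{1-c}2}=0.477\ldots,\quad\rho_j=\rho=\sqrt{\tfrac{1+c}2},\quad\tau_j=\tau=\tfrac\rho{\sqrt6}.\]
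So the true system has a solution within $o(1)$ of this one. The constant
\[\lambda=2/(\sqrt6-1)=1.379\ldots\]
will appear repeatedly.

Use coordinates $(t,z_0,\dots,z_5)$ on $\R\oplus\mathbb C^6$. For a time $T\in\R/10L\Z$ and a site $x$, let
\[X(T,x)=\bigl(-u,\ \tau_0e^{i(NT+1/2)h},\ \tau_1\zeta_1^{x_1},\dots,\tau_5\zeta_5^{x_5}\bigr).\]
The configuration $\sigma\subset\Sp^{12}$ has two kinds of points.
\begin{itemize}
\item The \emph{beads} are the points $X(T,x)$ with $x$ occupied at time $T$.
\item The \emph{$j$-walls} form a regular $M_j$-gon. They have $t=t_j$ and only one nonzero complex coordinate, namely $z_j=\rho_j\zeta_j^k$ if $j\ge1$, and $z_0=-\rho_0e^{2ikh}$ if $j=0$, for $k\in\Z/M_j$.
\end{itemize}
The \emph{step} $(T,x)\mapsto(T+5L+2,\,x+\one)$ rotates each $z_j$ by $\pi+\alpha_j$. It has order $6006ML$, so it permutes the beads of each track in a single cycle. The \emph{index} of a bead is $NT\in\Z/2M_0$, and its \emph{parity} is that of its index. The step reverses parity. The index modulo $N$ determines the track, and every index occurs.

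The defining equations show that $\sigma$ has depth $c$, with the following contacts. Each wall touches the two most nearly opposite walls of its polygon. Each bead touches its two neighbors under the step, two $j$-walls for each $j\ge1$, and one $0$-wall. The $k$-th $0$-wall touches the beads of indices $2k-1$ and $2k$. Beads at nonadjacent sites do not touch, since $Nh$ is negligible compared with $1/M$.

Call the set of beads with a given value of $z_j$ a \emph{$j$-slice}. We will use the following fact.
\begin{itemize}
\item[(D)] Over the beads of a given parity in a $j$-slice, the real and imaginary parts of the $z_i$ with $i\ne j$ have mean zero, have variance $\tau_i^2/2$, and are uncorrelated.
\end{itemize}
For $j\ge1$ this holds because any three coordinates of a random track site are independent and uniform, and the beads of one parity at a site form a regular $L$-gon in $z_0$. A $0$-slice has a single parity and consists of the sites $x+5n\one$. On it the functions $z_i^{\pm1}$ are multiples of distinct nontrivial characters of $n$, because the $M_i$ are distinct.

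\subsection{The holes}

\begin{lem}\label{lem:holes}
Properties (ii) and (iii) hold for $G=K_2\sqcup\Gamma\sqcup\dots\sqcup\Gamma$, with the copies of $\Gamma$ permuted simply transitively by the step.
\end{lem}

\begin{proof}
\emph{Step 1: the limit shape.} Every limit $(t,z)$ of points of $\sigma^\circ\cap\Sp^{12}$ satisfies, with the limiting constants,
\[\rho\max|z_j|\le c+ut,\qquad\tau\textstyle\sum|z_j|\le c-ut.\]
Multiplying these gives $|z|^2\le1-t^2+\frac{3-\sqrt6}2(t^2-u^2)$, so $|t|\ge u$. At $t=u$, equality forces a single nonzero $z_j$. At $t=-u$ it forces $|z_j|=\tau$ for all $j$. For $|t|>u$ we have $1-t^2\le(c-u|t|)^2/\tau^2$. Equality holds here at $|t|=u$ and $|t|=0.976\ldots$, so $|t|>0.97$.

Thus a point of $\sigma^\circ\cap\Sp^{12}$ is within $o(1)$ of a wall circle or of the torus of beads, or else it has $\pm t\ge0.97$. The last two sets are the holes forming $K_2$. Inner products between them are below $-0.88$, and for their points $p_a$ we take the poles.

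\emph{Step 2: near a wall circle.} Let $Y=(t,z)\in\sigma^\circ\cap\Sp^{12}$ be near the $j$-th circle. Put $D=t-t_j$, and let $z'$ consist of the other complex coordinates. Test $Y$ against the $j$-wall and the $j$-slice most nearly opposite to $z_j$. Using (D), we get
\[\rho_j\cos\varepsilon_j\,(|z_j|-\rho_j)\le t_jD,\qquad\tau_j\cos\beta_j\,(|z_j|-\rho_j)\le-uD-k_0|z'|\]
for an absolute constant $k_0>0$. Since $|Y|=1$, we also have $\rho_j(|z_j|-\rho_j)=-t_jD+o(|D|+|z'|)$. As $\tau<\rho$, these relations force $D=0$ and $z'=0$. Equality in the first test then says that $Y$ is a wall.

\emph{Step 3: an identity near the torus.} Let $Y=(t,z)$ be a unit vector near the torus, and let $W_j$ be the $j$-wall most nearly opposite to it. Let $X=X(T',x')$ be any point whose complex coordinates are nearly opposite to those of $Y$. Let $\alpha_j'$ and $\beta_j'$ be the angles between $-z_j$ and the $j$-th coordinates of $X$ and $W_j$. Put
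\[a_j=\cos\alpha'_j-\cos\alpha_j,\quad b_j=\cos\beta'_j-\cos\beta_j,\quad D=t+u,\quad D_j=|z_j|-\tau_j.\]
Then, exactly,
\begin{align*}
0&=(t-u)D+\textstyle\sum(|z_j|+\tau_j)D_j,\\
\ip Y{W_j}+c&=t_jD-\rho_j\cos\beta'_j\,D_j-\rho_j\tau_jb_j,\\
\ip YX+c&=-uD-\textstyle\sum\tau_j\cos\alpha_j'\,D_j-\sum\tau_j^2a_j.
\end{align*}
In the limit, the first seven of these eight linear forms in $(D,D_0,\dots,D_5)$ are independent. The last form plus $2/(6-\sqrt6)$ times the sum of the six wall forms is then a multiple of the first. By continuity there are $\mu_j>0$ and $\lambda_j=\lambda+o(1)$, depending on $X$ and $Y$, with
\begin{equation}\label{eq:key}
\ip YX+c+\sum_j\mu_j\bigl(\ip Y{W_j}+c\bigr)=-\sum_j\tau_j^2(a_j+\lambda_jb_j).
\end{equation}

\emph{Step 4: rounding to a site.} Suppose now that $Y\in\sigma^\circ$, so the left side of~\eqref{eq:key} is nonnegative for beads $X$. For $j\ge1$ write $z_j/|z_j|=-\zeta_j^{x_j^*}e^{iv_j\varepsilon_j}$ with $|v_j|\le1$. For a bead at the site $x^*+2k$, with $k\in\{0,\pm1\}^5$,
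\[2\varepsilon_j^{-2}(a_j+\lambda_jb_j)=(1+\lambda)(1-v_j^2)-4|k_j|(1-k_jv_j)+o(1).\]
The bead can be chosen so that the term $j=0$ is negligible.

This site is on a track exactly when $\sum k_j\equiv l\pmod5$, for a certain $0\le l\le4$. If $l=0$, take $k=0$. Otherwise we have two choices: put $k_j=1$ on the $l$ largest $v_j$, or put $k_j=-1$ on the other $5-l$. Let $v^*$ separate the two groups, and average the choices with weights $(1+v^*)/2$ and $(1-v^*)/2$. The average of $4|k_j|(1-k_jv_j)$ is at most $2(1-v_j^2)$ for each $j$. So~\eqref{eq:key} gives
\[(\lambda-1)\sum_{j\ge1}\varepsilon_j^2(1-v_j^2)\le o(M^{-2}).\]
Hence $\xi_j=1-|v_j|=o(1)$, and the angles of $Y$ differ by $\xi_j\varepsilon_j$ from those of a site $x$. For every $x'$ adjacent to $x$ we then have
\begin{equation}\label{eq:coarse}
a_j+\lambda_jb_j\ge(\lambda-1-o(1))\,\xi_j\varepsilon_j^2\ge0\qquad(j\ge1).
\end{equation}

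Define the time $T$ of $Y$ by $\arg z_0=(NT+\frac12)h$. If $x'$ is occupied at a time $T'$ with $|T-T'|\le5$, then the bead $X(T'+5L,x')$ has $\alpha_0'=N|T-T'|h$ and $a_0+\lambda_0b_0\le0$. Since $|b_0|\le h^2/2$, we get $|T-T'|\ge2-N^{-2}$. Lemma~\ref{lem:free} leaves two cases.

If $x$ is on a track, then $T$ differs by some $s\le N^{-2}$ from a time at which $x$ is occupied. One neighboring bead has $a_0\ge N^2h^2s$, while $b_0\ge-Nh^2s$. So $s=0$. All terms in~\eqref{eq:key} now vanish, whence all $\xi_j$, $D$, and $D_j$ vanish, and $Y$ is a bead.

Otherwise $T$ is within $N^{-2}$ of a free interval at $x$. For each site and each free interval in $\R/10L\Z$, these points $Y$ form one compact hole.

\emph{Step 5: the graph.} In this step the constants in $O(\cdot)$ may depend on $M$, but not on $L$. For $Y$ in one of these holes, \eqref{eq:key} and~\eqref{eq:coarse} show that the $\xi_j$ and the $\ip Y{W_j}+c$ are $O(h^2)$. Hence so are $D$ and the $D_j$, and $Y=X(T,x)+O(h^2)$.

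Let $Y'$ be another such point, at an adjacent site $x'$ and at a time $T'$ with $z_0'$ nearly opposite to $z_0$. Put $X=X(T,x)$ and $X'=X(T',x')$. Then $\ip Y{Y'}=\ip Y{X'}+\ip X{Y'}-\ip X{X'}+O(h^4)$. Applying~\eqref{eq:key} twice gives
\begin{equation}\label{eq:pair}
\ip Y{Y'}+c\le-\tau_0^2(a_0+\lambda_0b_0+\lambda_0'b_0')+O(h^4),
\end{equation}
where $a_0$ is computed from $\alpha_0'=N|T'-T-5L|h$, and primes refer to $Y'$.

Distinct columns with holes contain adjacent sites only if they are $q+\one$ and $p$, with $qp$ an edge of $\Gamma$. Going from the first to the second, $T'-T-5L\in[1.93,1.99]+5\Z$. Join the two holes when this number lies in $[1.93,1.99]$ modulo $10L$. Then $a_0\ge0.01N^2h^2$, so~\eqref{eq:pair} is negative, which proves (ii). The holes at the sites $2(q+\one,0)$ near time $0.75$, together with those at $\one+2(p,0)$ near time $5L+2.71$, form a copy of $\Gamma$. Its translates under the step partition these holes and contain all edges between them.

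For (iii), choose in each column with holes a reduced time within $0.001$ of the midpoint of the free interval, such that $NT\in\Z+\frac12$. For each hole let $p_a$ be the unit vector that has the same angles as the corresponding $X(T,x)$ and satisfies $\ip{p_a}{W_j}=-c$ for all $j$. It exists within $O(h^2)$ of $X(T,x)$, by the independence of the seven forms in Step 3. For these points~\eqref{eq:pair} is an equality.

Consider the inner products of $p_a$ with beads, and with points $p_b$ not joined to it. They clearly exceed $-c$ unless the sites are adjacent and the $z_0$ coordinates are nearly opposite. In that case $|T'-T-5L|\ge2.005$, and~\eqref{eq:key} or~\eqref{eq:pair} gives the claim, with one exception. Two holes related by the step have $a_0=0$. But their angles $\beta_0'$ are $0$ and $h$, so
\[\lambda_0b_0+\lambda_0'b_0'=\lambda h^2\bigl(\tfrac18-\tfrac38+o(1)\bigr)<0,\]
and the claim holds again. Finally, move each $p_a$ very slightly toward the north pole. This increases its inner products with the nearest opposite walls, because $\tau<\rho$. The inequalities involving the poles follow from $u,t_j<c$.
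\end{proof}

\begin{lem}\label{lem:sym}
Every symmetry of $\sigma$ is a power of the step.
\end{lem}

\begin{proof}
Beads have $13$ contacts and walls have more. The wall polygons have distinct sizes. So a symmetry fixes the $t$-axis and acts on each $z_j$ by a rotation or a reflection. Since it preserves the contacts between beads, it either rotates all six planes or reflects all six. It also preserves the tracks and the set of columns with holes. A reflection would negate $\sum y_j\bmod5$, and so exchange the columns $p$ with the columns $q+\one$, whose numbers differ. A rotation translates the columns, and for large $M$ no nonzero translation of $(\Z/M)^4$ preserves our fixed finite set of columns. So the symmetry is a rotation that preserves each track, and the step is transitive on the beads of a track.
\end{proof}

\subsection{The stress}

\begin{lem}\label{lem:stress}
Property (i) holds, and the stress is unique up to scale.
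\end{lem}

\begin{proof}
At a bead, let $s^\pm$ be the weights on its two bead contacts, $q_j^\pm$ those on its $j$-walls for $j\ge1$, and $q_0$ that on its $0$-wall. Put $s=s^++s^-$ and $q_j=q_j^++q_j^-$. Equilibrium says
\begin{gather*}
-us+\textstyle\sum t_jq_j=\Lambda u,\qquad s\tau_j\cos\alpha_j+q_j\rho_j\cos\beta_j=\Lambda\tau_j\quad(j\ge0),\\
(s^+-s^-)\tau_0\sin\alpha_0=\pm q_0\rho_0\sin\beta_0,\qquad(q_j^+-q_j^-)\rho_j=-(s^+-s^-)\tau_j\quad(j\ge1),
\end{gather*}
where the sign is given by the parity. The solution is unique up to scale, so the bead and its $13$ contacts span $\R^{13}$. With $s=1$, it has
\[q_j=\lambda/\sqrt6+o(1),\quad\Lambda=1+\lambda+o(1),\quad s^+-s^-=o(1),\quad q_j^+-q_j^-=o(1).\]
Changing the parity exchanges $s^+$ and $s^-$, so these positive weights agree at the two ends of each contact between beads.

By (D) and mirror symmetry of the weights, the resultant of the beads at a wall $W$ lies in the plane of $W$ and the $t$-axis. It is balanced by equal weights on the two wall contacts of $W$. If $s'$ is their sum and $q'$ is the total weight of the bead contacts, the limiting equations are $q'-s'=\Lambda'=s'+q'/\sqrt6$. Hence $q'/s'\to\sqrt6\lambda$ and $\Lambda'/s'\to1+\lambda$, and the stress is positive. A $j$-wall and its two wall contacts span the $(t,z_j)$-space, and (D) supplies the other directions.

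Now take any stress. At the beads of a track it is a multiple $w_i$ of the one above, where $i\in\Z/N$ is the index modulo $N$. Consider a $0$-wall touching the tracks $i$ and $i+1$. Equilibrium determines the weights on its two wall contacts. By mirror symmetry they are $Aw_i+Bw_{i+1}$ and $Bw_i+Aw_{i+1}$. The tangential equation, in which walls are offset by $h$ and beads by $h/2$, gives $|A-B|/(A+B)\to\lambda/2\ne1$. So $A,B\ne0$. The next wall in the cycle of contacts touches the tracks $i+1$ and $i+2$. Equating the two expressions for the common weight gives $w_i=w_{i+2}$. As $N$ is odd, all $w_i$ agree. The weights between walls are then determined as well.
\end{proof}

\begin{lem}\label{lem:psd}
The form $\Omega$ is positive semidefinite, and its kernel has dimension $13$.
\end{lem}

\begin{proof}
Complexify, and divide $\Omega$ by the number of beads. For $k\in\Z/M_j$, let $V_{j,k}$ be spanned by the restrictions of $|z_j|(z_j/|z_j|)^k$ to three sets, numbered $0,1,2$: the $j$-walls, the even beads, and the odd beads. Call $(j,k)$ \emph{resonant} if $j\ge1$, $k\ne0$, and $5k=0$, or if $j=0$, $L\mid k$, and $5L\nmid k$. Let $\mathcal R$ be the sum of the resonant spaces, and let $\mathcal C=\sum_jV_{j,0}$.

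The bead parts of the $V_{0,k}$ span the functions of the index. Let $j\ge1$. If $5k\ne0$, then $\zeta_j^{kx_j}$ has mean zero on each $0$-slice. If $(j,k)$ is resonant, then the bead part of $V_{j,k}$ consists of functions of the index modulo $10N$, on which the square of the step has an eigenvalue other than $1$. So it lies in the sum of the resonant $V_{0,k'}$. Moreover, the parity and any two $x_j$ are independent. It follows that $\mathcal C$, $\mathcal R$, the remaining $V_{j,k}$, and the orthogonal complement of all of these are mutually orthogonal, and that each is preserved by the operator of $\Omega$. The complement consists of functions on the beads, and there $\Omega$ is positive definite because $\Lambda>s$.

\emph{The block $\mathcal C$.} The sign of the parity is an eigenvector, with eigenvalue proportional to $\Lambda-s>0$. The rest of the block is spanned by the restrictions of $t$ to the beads and to the six polygons. In this basis, $\Omega$ is the Laplacian of a star with positive weights. Its kernel is spanned by $t$.

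\emph{The blocks $V_{j,k}$.} The matrix of $\Omega$ is a fixed diagonal matrix plus a matrix $A(k)$ coming from the contacts, with $A_{11}=A_{22}=0$. For $k=1$ the row sums of $\Omega$ vanish. Put $B_{ab}=-\operatorname{Re}A_{ab}(1)$. For $a\ne b$ and for $a=b=0$, these numbers have positive limits. For $k=\pm1$, the matrix is the Laplacian of a triangle plus an $o(1)$ Hermitian matrix that kills constants. So it is semidefinite with one-dimensional kernel.

For the other $k$ we use
\[\Omega(g)\ge\sum_{a<b}B_{ab}(|g_a|-|g_b|)^2+\sum_{a,b}d_{ab}|g_a||g_b|,\qquad d_{ab}=B_{ab}-|A_{ab}(k)|.\]
If $j\ge1$, each ratio $|A_{ab}(k)|/B_{ab}$ has the form $|\cos k\varepsilon_j+i\eta\sin k\varepsilon_j|/\cos\varepsilon_j$ with $\eta=o(1)$. This is less than $1$ for $k\ne0,\pm1$. If $j=0$, the ratios for the entries $00$, $0a$, and $12$ are
\[\frac{|\cos kh|}{\cos h},\qquad\frac1{\cos(h/2)},\qquad\frac{|\cos2Nkh+i\eta\sin2Nkh|}{\cos2Nh}.\]
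Up to absolute constants, we obtain the following. For $2\le|k|\le2L$, we have $d_{12}\gtrsim N^2h^2$, and any negative $d_{ab}$ has size $\lesssim h^2$. For $2L<|k|\le M_0/2$, we have $d_{00}\gtrsim N^{-2}$, and any negative $d_{ab}$ has size $\lesssim N^2h^2$. In both cases the second sum is positive when the $|g_a|$ are within a factor $2$ of each other, and otherwise the first sum outweighs the negative terms. So these blocks are definite.

\emph{The block $\mathcal R$.} Write $f$ for the function on the beads and $\sqrt6\,g_j$ for the function on the $j$-walls, and use mean square norms. Up to an error of operator norm $o(1)$,
\[\Omega=(1+\lambda)\|f\|^2+\ip f{Sf}+\sum_{j=0}^5\Bigl((1+\lambda)\|g_j\|^2+\ip{g_j}{Sg_j}+2\lambda\operatorname{Re}\ip f{T_jg_j}\Bigr).\]
Here $S$ averages over the two contacts of the same kind, and $T_j$ averages over the $j$-walls touching a bead. We show that this form is definite with a gap independent of $M$ and $L$.

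Decompose $f$ by the eigenvalues $e^{i\theta}$ of the step, which are tenth roots of unity other than $\pm1$. Write $f=f_++f_-$, where $f_+$ collects the fifth roots of unity. For $j\ge1$, the mode $e^{i\theta x_j}$ of $g_j$ couples only to the $\theta$-component of $f_+$, with factor $\cos\theta$. The five bead functions $e^{i\theta x_j}$ are orthonormal. So after minimizing over $g_1,\dots,g_5$, the coefficient of $\|f_+\|^2$ is at least
\[\min_{\theta\in\{2\pi/5,\,4\pi/5\}}\Bigl(1+\lambda+\cos\theta-\frac{\lambda^2\cos^2\theta}{1+\lambda+\cos\theta}\Bigr)>0.77.\]
The coefficient of $\|f_-\|^2$ is at least $1+\lambda-\cos(2\pi/5)>2$.

Decompose $T_0g_0=g_++g_-$ in the same way. On functions of the index modulo $10N$, the fifth power of the step is the shift by $M_0$. This shift takes the two indices touching a $0$-wall to indices touching its two wall contacts, one each. Therefore $\|g_0\|^2=\|g_+\|^2+\|g_-\|^2$ and $\ip{g_0}{Sg_0}=\|g_+\|^2-\|g_-\|^2$. The form on the pairs $(f_+,g_+)$ and $(f_-,g_-)$ is thus bounded below by the matrices
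\[\begin{pmatrix}0.77&\lambda\\\lambda&\lambda+2\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}2&\lambda\\\lambda&\lambda\end{pmatrix}.\]
Both are positive definite. The kernel of $\Omega$ is therefore spanned by $t$ and the twelve functions $z_j,\bar z_j$.
\end{proof}

Lemmas~\ref{lem:holes}, \ref{lem:stress}, and~\ref{lem:psd} show that $\sigma$ realizes $G$. By Lemma~\ref{lem:sym}, its symmetries are rotations that permute the copies of $\Gamma$ freely. This proves Theorem~\ref{thm:conf}, and with it Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:concl}

The Vietoris--Rips filtration of a round sphere has a finite barcode in each degree, yet for $\Sp^{15}$ it contains every finite stable homotopy type, at scales arbitrarily close to $r_*$. So the simple answers known for the circle, and for $p=2$, have no counterpart for all spheres at $p=\infty$. Our argument treats one dimension, and we do not claim that it is the least possible. We end with some questions.

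\begin{enumerate}
\item What is the least $n$ for which $\Sp^n$ is universal? Is every sphere of dimension greater than $15$ universal?
\item Is some suspension of $K$ a homotopy retract of $\VR(\Sp^n;r)$ itself, with no suspension of the latter?
\item Are the \v Cech complexes of some round sphere universal?
\item In Corollary~\ref{cor:models}, the exponent $p$ depends on $K$. Is there a single finite $p$ for which the $p$-thickenings of a sphere are universal?
\end{enumerate}

\end{document}
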